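# Semiholonomic lifts on Grassmannians: a short proof and a corrected classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which homomorphisms of generalized Verma modules for a Grassmannian lift to semiholonomic Verma modules. The proof works in all dimensions and needs no computer. For $Gr(3,3)$ it gives the three non-lifting statements of Slovák and Souček. It also shows that their assertion that all other homomorphisms lift is false, and gives the correct list.

## 1. Introduction

Let $\mathfrak g=\mathfrak{gl}(N,\mathbb R)$, $N=m+n$, with the block grading $\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$. Let $\mathfrak p=\mathfrak g_0\oplus\mathfrak g_1$ be the block upper triangular subalgebra.

A *label* is an integer vector $\alpha=(\alpha_1\dots\alpha_m|\alpha_{m+1}\dots\alpha_N)$ that strictly decreases on each side of the bar. Let $E_\alpha$ be the irreducible $\mathfrak p$-module of highest weight $\alpha-\rho$, where $\rho=(N-1,\dots,1,0)$. Following Eastwood and Slovák [ES], put
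$$\bar U=T(\mathfrak g)\big/\langle x\otimes y-y\otimes x-[x,y]:x\in\mathfrak p,\ y\in\mathfrak g\rangle .$$
The generalized Verma module and its semiholonomic version are
$$M(\alpha)=U(\mathfrak g)\otimes_{U(\mathfrak p)}E_\alpha,\qquad \bar M(\alpha)=\bar U\otimes_{U(\mathfrak p)}E_\alpha .$$
There is a projection $\pi:\bar M(\alpha)\to M(\alpha)$. A homomorphism $\Phi:M(\alpha)\to M(\beta)$ *lifts* if $\Phi\pi=\pi\bar\Phi$ for some $\bar U$-homomorphism $\bar\Phi:\bar M(\alpha)\to\bar M(\beta)$. The corresponding differential operator is then called *strongly invariant*.

### Previous results

The homomorphisms $M(\alpha)\to M(\beta)$ themselves are known [BC, BES, EnS]. The arrows of the BGG resolutions lift [CSS, CD]. Eastwood and Slovák [ES] solved the lifting problem in conformal geometry, which includes $m=n=2$. Návrat [N] showed that the fourth order nonstandard operators for $m=2$ are not strongly invariant.

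For $m=n=3$, the main result of Slovák and Souček [SS, Theorems 4 and 5] makes two assertions.

**(i)** For $a>b>c>d>e>f$, the following homomorphisms do not lift:
$$M(def|abc)\to M(abc|def),\quad M(ade|bcf)\to M(abc|def),\quad M(def|abc)\to M(bcf|ade).$$

**(ii)** Every other homomorphism lifts, in both regular and singular infinitesimal character.

Their proof of (i) reduces two cases to [ES]. It settles the remaining case with a computer-generated certificate for a $1764\times1764$ matrix. Their argument for (ii) is a series of case-by-case translations.

### What is new

**Assertion (ii) is false, so the theorem cannot be proved as stated.** We prove (i) and the correct form of (ii) together, for all $m,n$. Section 3 gives counterexamples that can be checked by hand, and Section 7 locates the error in [SS].

Call an entry of $\alpha$ *single* if its value occurs only once. List the single entries in decreasing order, and write $L$ or $R$ for each according to its side of the bar. This is the *word* $w(\alpha)$. For example, $w(531|420)=LRLRLR$ and $w(410|432)=RRLL$.

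A *switch* replaces two adjacent letters $RL$ by $LR$. Write $u\rightsquigarrow v$ if $v$ is obtained by simultaneously switching some set, possibly empty, of occurrences of $RL$ in $u$. Distinct occurrences are automatically disjoint.

**Theorem A.** *A nonzero homomorphism $M(\alpha)\to M(\beta)$ lifts if and only if $w(\alpha)\rightsquigarrow w(\beta)$.*

**Corollary B.** *Let $m=n=3$, and consider nonzero homomorphisms up to scale.*

1. *If at least two values are repeated, every homomorphism lifts.*
2. *If exactly one value is repeated, every homomorphism lifts except the nonstandard one, $RRLL\to LLRR$.*
3. *In each regular character, exactly ten homomorphisms do not lift. Writing only the left half of each label, they are the three maps in* (i) *and*
$$aef\to acd,\quad bef\to bcd,\quad cde\to abe,\quad cdf\to abf,$$
$$cef\to abd,\quad bef\to acd,\quad cdf\to abe .$$

**Corollary C.** *For $m=n\ge2$ and $k\ge1$, the homomorphism of scalar Verma modules with symbol $\det^k$ lifts if and only if $k=1$.*

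The case $k=n$ answers the question about general $n$ raised at the end of [SS]. The case $n=3$, $k=2$ contradicts [SS, Theorem 4].

The main idea is that $\bar M(\beta)$ is free over the tensor algebra $T(\mathfrak g_{-1})$, so one can strip the first tensor factor off a singular vector (Lemma 2). This replaces both the computer calculation and the appeal to conformal geometry. One induction replaces the translation tables. The proof of Theorem A uses neither earlier lifting theorems nor the classification of homomorphisms.

I have not found Lemma 2 or Theorem A in the literature, although Gover [G] relates strong invariance to factorizations through $d$ in conformal geometry. The other tools are known, and we prove the forms we need. Semiholonomic translation comes from [ES], and splitting by the Casimir element from [CS]. The words are a version of the weight diagrams of [BS], and cancelling letters is in the spirit of [EnS].

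## 2. Preliminaries

Our $M(\alpha)$ is the module denoted $V(\alpha)$ in the theorems of [SS]. Working with $\mathfrak{gl}$ instead of $\mathfrak{sl}$ changes nothing: represent the source and target weights by labels with the same sum. Equivariance under the group $P$ adds no condition, since its complexification is connected.

Define $M(X)$ and $\bar M(X)$ as above for any finite-dimensional $\mathfrak p$-module $X$. Homomorphisms out of these modules correspond to $\mathfrak p$-maps out of $X$. The Poincaré–Birkhoff–Witt theorem and its semiholonomic version [ES] give
$$M(X)=S(\mathfrak g_{-1})\otimes X,\qquad \bar M(X)=T(\mathfrak g_{-1})\otimes X .$$
Here $\mathfrak g_{-1}$ acts by left multiplication and $\mathfrak g_0$ by the tensor product action. In particular, both functors are exact.

Let $y_s$ run over the matrix units in $\mathfrak g_{-1}$, and let $z_s\in\mathfrak g_1$ be their transposes. For $v_s\in\bar M(X)$ we have
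$$\sum_s y_sv_s=0\quad\Longrightarrow\quad v_s=0\ \text{ for all } s. \tag{1}$$

By Pieri's rule, $\mathfrak g_{-1}\otimes E_\gamma$ is the multiplicity-free sum of those $E_\alpha$ for which
$$\gamma=\alpha+\varepsilon_i-\varepsilon_j\quad\text{for some } i\le m<j. \tag{2}$$
Here the $\varepsilon_i$ are the unit vectors. Hence every $\mathfrak g_0$-constituent $E_\gamma$ of $\bar M(\beta)$ satisfies
$$\gamma_i\le\beta_i\quad(i\le m),\qquad \gamma_j\ge\beta_j\quad(j>m). \tag{3}$$
It lies in tensor degree $h(\beta)-h(\gamma)$, where $h(\gamma)=\gamma_1+\dots+\gamma_m$. Consequently
$$\operatorname{End}M(\beta)=\mathbb R,\qquad \operatorname{Hom}(M(\alpha),M(\beta))=0\ \text{ if }\alpha\ne\beta\text{ and }h(\alpha)\ge h(\beta). \tag{4}$$

A *block* is the set of labels with a given multiset of entries. By Harish-Chandra's theorem, nonzero homomorphisms exist only within a block. Within a block, a label is determined by its word.

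Finally, consider the Casimir element
$$C=\sum_{i,j}e_{ij}e_{ji}+(N-1)\sum_ie_{ii}+|\rho|^2\in\bar U,$$
where the $e_{ij}$ are the matrix units. It commutes with $\mathfrak p$, and its image in $U(\mathfrak g)$ is central. We can write
$$C=C_0+2\sum_s y_sz_s,$$
where $C_0$ is central in $U(\mathfrak g_0)$ and acts on $E_\gamma$ by $|\gamma|^2=\sum\gamma_i^2$. Thus $C$ acts on $M(\gamma)$ by $|\gamma|^2$.

## 3. The obstruction

**Lemma 1.** *Let $\delta:E_\alpha\to\mathfrak g_{-1}\otimes E_\gamma$ be a $\mathfrak g_0$-embedding, with $|\alpha|=|\gamma|$. Then $\mathfrak g_1$ kills the image of $\delta$, both in $M(\gamma)$ and in $\bar M(\gamma)$. So $\delta$ defines a nonzero homomorphism $M(\alpha)\to M(\gamma)$ that lifts.*

*Proof.* For $v$ in the image of $\delta$, we have in $M(\gamma)$
$$2\sum_s y_s\otimes z_sv=(C-C_0)v=(|\gamma|^2-|\alpha|^2)v=0 .$$
Each $z_sv$ lies in $E_\gamma$, so each is zero. The modules $M(\gamma)$ and $\bar M(\gamma)$ agree in tensor degrees at most one. ∎

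**Lemma 2.** *Let $\alpha\ne\beta$. Suppose that exactly one label $\gamma$ satisfies both (2) and (3), and that $|\gamma|=|\alpha|$. Then every homomorphism $M(\alpha)\to M(\beta)$ that lifts factors through $M(\gamma)$.*

*Proof.* A lift is given by a $\mathfrak p$-map
$$\phi:E_\alpha\to\bar M(\beta)=E_\beta\oplus\big(\mathfrak g_{-1}\otimes\bar M(\beta)\big).$$
Since $\alpha\neq\beta$, its image lies in the second summand. Decompose the factor $\bar M(\beta)$ of that summand into irreducible $\mathfrak g_0$-modules. By hypothesis, only copies of $E_\gamma$ contribute to $\phi$. As $E_\alpha$ occurs once in $\mathfrak g_{-1}\otimes E_\gamma$, we get $\phi=(1\otimes\psi)\delta$ for a $\mathfrak g_0$-map $\psi:E_\gamma\to\bar M(\beta)$.

Take $0\ne v\in E_\alpha$ and write $\delta(v)=\sum y_s\otimes v_s$. For $z\in\mathfrak g_1$,
$$0=z\phi(v)=\psi\Big(\sum_s[z,y_s]v_s\Big)+\sum_sy_s\,z\psi(v_s).$$
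The first term on the right is $\psi(z\delta(v))$, which vanishes by Lemma 1. By (1), $z\psi(v_s)=0$ for all $s$.

Thus $\{v'\in E_\gamma:\mathfrak g_1\psi(v')=0\}$ is a nonzero $\mathfrak g_0$-submodule, hence all of $E_\gamma$. So $\psi$ is a $\mathfrak p$-map, and the lift factors as $\bar M(\alpha)\to\bar M(\gamma)\to\bar M(\beta)$. Now apply $\pi$. ∎

**Examples.** Lemma 2 applies to each row of this table.
$$\begin{array}{cccl}
\alpha&\beta&\gamma&\text{claim in [SS]}\\ \hline
(210|543)&(543|210)&(310|542)&\text{no lift (by computer)}\\
(521|430)&(543|210)&(531|420)&\text{no lift}\\
(210|543)&(430|521)&(310|542)&\text{no lift}\\
(510|432)&(532|410)&(520|431)&\text{lifts}\\
(410|432)&(432|410)&(420|431)&\text{lifts}
\end{array}$$
In each row, the known lists of homomorphisms, reproduced in [SS, Theorems 2 and 3], contain a nonzero map $M(\alpha)\to M(\beta)$ but none $M(\gamma)\to M(\beta)$. The latter fact also follows at once from Lemma 4 below. So **none of these five maps lifts**. The last two rows contradict Theorems 5 and 4 of [SS], respectively.

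## 4. Translation

Fix a block, an entry $x$ of it, and $x'=x\pm1$. Call the move $x\to x'$

- a *slide* if the multiplicities of $(x,x')$ in the block are $(1,0)$ or $(2,1)$;
- a *merge* if they are $(1,1)$.

In either case, for $\alpha$ in the block there is at most one label $\alpha'$ obtained by changing one entry $x$ to $x'$. Indeed, the change must be made on a side that does not contain $x'$.

For a slide, $\alpha'$ always exists, $w(\alpha')=w(\alpha)$, and the reverse move is again a slide. Slides let a single entry trade places with any neighbouring integer of multiplicity $0$ or $2$. So a sequence of slides makes the single entries consecutive integers.

For a merge, $\alpha'$ exists exactly when $x$ and $x'$ lie on opposite sides. Then $w(\alpha')$ is $w(\alpha)$ with these two letters deleted.

Let $W=\mathbb R^N$ if $x'=x+1$, and let $W$ be its dual if $x'=x-1$. Let $c$ be the value of $|\alpha|^2$ on the block, and put $c'=c-x^2+x'^2$. For $\mathfrak g$-modules with finite-dimensional weight spaces, define
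$$F(Y)=(Y\otimes W)_{c'},\qquad F'(Y)=(Y\otimes W^*)_c,$$
where the subscripts denote generalized eigenspaces of $C$.

**Lemma 3.** *Consider a slide or a merge, and let $\alpha,\beta$ lie in the block.*

(a) *$FM(\alpha)\cong M(\alpha')$, read as $0$ if $\alpha'$ does not exist.*

(b) *If $\Phi:M(\alpha)\to M(\beta)$ lifts, so does $F\Phi$.*

(c) *$F$ is injective on $\operatorname{Hom}(M(\alpha),M(\beta))$ if the move is a slide, or a merge of two letters that read $RL$ in $w(\alpha)$.*

*Proof.* (a) Put $X=E_\alpha\otimes W$. The inclusion of $X$ induces maps
$$M(X)\to M(\alpha)\otimes W,\qquad \bar M(X)\to\bar M(\alpha)\otimes W .$$
They commute with $\pi$. They are isomorphisms, being the identity modulo terms of lower tensor degree.

By Pieri's rule, the composition factors of $X$ are the $E_\gamma$ with $\gamma=\alpha\pm\varepsilon_i$ a label, each occurring once. The sign is that of $x'-x$. For these labels, $|\gamma|^2=c\pm2\alpha_i+1$, which equals $c'$ exactly when $\alpha_i=x$. This proves (a).

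(b) We may assume that $\alpha'$ and $\beta'$ exist. Since $C$ commutes with $\mathfrak p$, the rule $u\otimes v\mapsto uC\otimes v$ defines a $\bar U$-endomorphism of $\bar M(X)$. It covers the action of $C$ on $M(X)$. It preserves the filtration induced by a composition series of $X$, and acts on each factor $\bar M(\gamma)$ by $|\gamma|^2$.

So its generalized $c'$-eigenspace is a direct summand isomorphic to $\bar M(\alpha')$. The inclusion of this summand and the projection onto it cover those for $M(\alpha')$. The same holds for $\beta$. If $\bar\Phi$ lifts $\Phi$, then $F\Phi$ is therefore lifted by
$$\bar M(\alpha')\to\bar M(\alpha)\otimes W\xrightarrow{\ \bar\Phi\otimes1\ }\bar M(\beta)\otimes W\to\bar M(\beta').$$

(c) The adjunction between $\otimes W^*$ and $\otimes W$ gives
$$\operatorname{Hom}(FM(\alpha),FM(\beta))\cong\operatorname{Hom}(F'FM(\alpha),M(\beta)).$$
It sends $F\Phi$ to $\Phi\eta$, where $\eta:F'FM(\alpha)\to M(\alpha)$ corresponds to the identity of $FM(\alpha)$. As $FM(\alpha)\ne0$, we have $\eta\ne0$. It suffices to show that $\eta$ is onto.

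For a slide, $F'FM(\alpha)\cong M(\alpha)$ by (a), so $\eta$ is an isomorphism by (4).

For a merge, the calculation in (a) shows that $F'M(\alpha')$ has a filtration with two factors, $M(\alpha)$ and $M(\alpha^+)$. Here $\alpha^+$ arises from $\alpha$ by switching the given $RL$. Since $h(\alpha^+)=h(\alpha)+1$ and $\mathfrak g_1$ raises $h$, the filtration takes the form
$$0\to M(\alpha^+)\to F'M(\alpha')\to M(\alpha)\to0 .$$
By (4), $\eta$ kills $M(\alpha^+)$ and induces a nonzero scalar on $M(\alpha)$. ∎

**Lemma 4 (cancellation).** *Fix a block and two adjacent positions in its words. There is a linear functor $S$ with these properties.*

- *If $w(\beta)$ has equal letters in these positions, then $SM(\beta)=0$. Otherwise $SM(\beta)\cong M(\beta')$, where $\beta'$ lies in a fixed block and $w(\beta')$ is $w(\beta)$ with the two letters deleted.*
- *If $\Phi$ lifts, so does $S\Phi$.*
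- *If $w(\alpha)$ reads $RL$ in these positions, then $S$ is injective on $\operatorname{Hom}(M(\alpha),M(\beta))$.*

*In particular, if $\operatorname{Hom}(M(\alpha),M(\beta))\ne0$, then*
$$w(\beta)\text{ reads }RL\text{ or }LR\text{ wherever }w(\alpha)\text{ reads }RL. \tag{5}$$

*Proof.* Slide until the single entries are consecutive, merge the two chosen entries, and apply Lemma 3 to each move. ∎

## 5. Proof of Theorem A

Let $\alpha,\beta$ lie in one block, and put $u=w(\alpha)$, $v=w(\beta)$.

**Step 1: $\dim\operatorname{Hom}(M(\alpha),M(\beta))\le1$.**

If $u$ contains $RL$, cancel it by Lemma 4 and use induction on the length of $u$. Otherwise $u=L\cdots LR\cdots R$, so $\alpha$ maximizes $h$ on its block. By (4), the only nonzero homomorphisms are then the scalars, with $\beta=\alpha$.

**Step 2: if $u\rightsquigarrow v$, every homomorphism $M(\alpha)\to M(\beta)$ lifts.**

The case $u=v$ is trivial. Suppose next that there is just one switch. After slides that make the single entries consecutive, $\beta=\alpha+\varepsilon_i-\varepsilon_j$ with $i\le m<j$. Lemma 1 then gives a nonzero homomorphism that lifts. Sliding back by Lemma 3 gives one in the original block. Call it *elementary*.

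For several switches, we claim that the composite of the elementary maps, in any order, is nonzero. Write it as
$$M(\alpha)\xrightarrow{\ \Psi\ }M(\gamma)\xrightarrow{\ \Theta\ }M(\beta),$$
where $\Theta$ performs the last switch and $\Psi\ne0$ by induction. Let $S$ cancel the two positions of that switch. Both $w(\alpha)$ and $w(\gamma)$ read $RL$ there, so $S\Psi$ and $S\Theta$ are nonzero. Moreover $SM(\gamma)\cong SM(\beta)$, so $S\Theta$ is invertible by (4). Hence $\Theta\Psi\ne0$.

This composite lifts, and by Step 1 it spans the space of homomorphisms.

**Step 3: if a nonzero $\Phi:M(\alpha)\to M(\beta)$ lifts, then $u\rightsquigarrow v$.**

Take a counterexample with $u$ as short as possible. Then $u\ne v$, so $u$ contains $RL$, as in Step 1.

Cancel any occurrence of $RL$ in $u$. By (5), $v$ reads $RL$ or $LR$ there. By Lemma 4 and minimality, the shortened words satisfy $u'\rightsquigarrow v'$. One of these switches must involve the two letters on either side of the cancelled pair, since otherwise $u\rightsquigarrow v$. Therefore:

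> Every $RL$ in $u$ is the middle of a segment $RRLL$, on which $v$ reads $LLRR$ or $LRLR$.

Suppose that $u$ has two such segments. They are disjoint, because $RRLL$ cannot overlap itself. Cancel the middle of one. The first letter of the other is an $R$ followed by an $R$, and it changes in passing from $u'$ to $v'$. This contradicts $u'\rightsquigarrow v'$.

So $u$ has exactly one $RL$. The only $RL$ in $u'$ is then the one created by the cancellation. Hence $u$ and $v$ agree outside the segment $RRLL$.

By Lemma 3 we may slide so that the entries of this segment are $t+3,t+2,t+1,t$. All other coordinates of $\alpha$ and $\beta$ agree. Omitting those coordinates and subtracting $t$, we have
$$\alpha=(10|32),\qquad \beta=(32|10)\ \text{ or }\ (31|20).$$
A label $\gamma$ satisfying (2) and (3) cannot differ from $\alpha$ in an omitted coordinate. So the only such label is $\gamma=(20|31)$, with segment $RLRL$, and $|\gamma|=|\alpha|$. By Lemma 2, $\Phi$ factors through a nonzero map $\Psi:M(\gamma)\to M(\beta)$. There are two cases.

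- Suppose that $v$ reads $LLRR$. Then $\Psi:RLRL\to LLRR$ violates (5) in the first two positions.
- Suppose that $v$ reads $LRLR$. By Steps 1 and 2, $\Psi$ factors as $RLRL\to LRRL\to LRLR$. Since $\Phi\neq0$, we obtain a nonzero homomorphism $RRLL\to LRRL$. This violates (5) in the middle two positions.

Both cases are impossible, which proves Theorem A. ∎

## 6. Proofs of the corollaries

*Proof of Corollary B.* Apply Theorem A to the known lists of homomorphisms [BC, EnS], displayed in [SS, Theorems 1–3]. The standard arrows in these lists are single switches, so they and their composites lift.

With at least two repeated values there are no other maps. With one repeated value, the only other map is $RRLL\to LLRR$. In regular character, the other maps are the eight nonstandard arrows and the diagonals of the two squares that contain nonstandard arrows. These are the ten maps listed.

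Each of these remaining maps changes an $R$ that is followed by another $R$. So none of them lifts. ∎

*Proof of Corollary C.* Put
$$\alpha=(n-1,\dots,0\,|\,k+n-1,\dots,k),\qquad \beta=(k+n-1,\dots,k\,|\,n-1,\dots,0).$$
We recall why the homomorphism exists, so that this counterexample to (ii) depends on no lists.

The module $M(\beta)$ has highest weight $(k-n,\dots,k-n|0,\dots,0)$. It is the polynomial ring in the variables $y_{bj}=e_{n+b,j}$. Write $\partial_{bj}=\partial/\partial y_{bj}$. From $[e_{i,n+a},y_{bj}]=\delta_{ab}e_{ij}-\delta_{ij}e_{n+b,n+a}$, the element $e_{i,n+a}\in\mathfrak g_1$ acts as
$$(k-n)\partial_{ai}-\sum_{b,j}y_{bj}\partial_{aj}\partial_{bi}=k\,\partial_{ai}-\sum_j\partial_{aj}\circ\sum_by_{bj}\partial_{bi}.$$
For $D=\det(y)^k$ we have $\sum_by_{bj}\partial_{bi}D=k\delta_{ij}D$. So $\mathfrak g_1D=0$. Since $D$ spans a copy of $E_\alpha$, it defines a nonzero map $M(\alpha)\to M(\beta)$.

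The words are $R^rL^r$ and $L^rR^r$, with $r=\min(k,n)$. Finally, $R^rL^r\rightsquigarrow L^rR^r$ holds exactly when $r=1$. ∎

## 7. The discrepancy with [SS]

This section is not used in the proofs above.

All the nonstandard lifts claimed in [SS] for characters with at most one repeated value derive from one step in their Section 6.2. There the map $M(210|321)\to M(321|210)$, which does lift, is tensored with $W=\Lambda^2\mathbb R^6$ to form
$$M(210|431)\to M(210|321)\otimes W\to M(321|210)\otimes W\to M(431|210).$$
This composite is claimed to be nonzero, by one-way translation. That argument needs $M(210|431)$ to be the submodule in the relevant two-step summand of $M(210|321)\otimes W$. In fact it is the quotient, and the submodule is $M(310|421)$.

The composite is actually zero. By adjunction, the space of possible first arrows is $\operatorname{End}M(210|321)=\mathbb R$. It is therefore spanned by the elementary map $M(210|431)\to M(310|421)$ followed by the inclusion. But $\operatorname{Hom}(M(310|421),M(431|210))=0$ by (5).

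There is also an independent check on the fourth row of the table in Section 3. Its two labels have the same first entry. A highest weight vector defining a lift would therefore lie in the semiholonomic module for the lower right $\mathfrak{gl}(5)$. It would then lift $M(10|432)\to M(32|410)$. This is one of the nonstandard maps for $Gr(2,3)$ that Návrat [N] showed are not strongly invariant.
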